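\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\uhp}{\mathcal{H}}
\newcommand{\twomat}[4]{\left(\begin{matrix}#1&#2\\#3&#4\end{matrix}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Characters of $\Gamma_0(2)$ and denominators]{Characters of
$\Gamma_0(2)$ and the denominators of their modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

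\begin{abstract}
We give a short proof of the theorem of Franc and Mason \cite{FM} on the primes
that occur to unbounded powers in the denominators of modular forms with
character on $\Gamma_0(2)$. Such a form is the product of a form of level $4$
and a binomial series. When $m$ is divisible by a large enough power of a
relevant prime, the valuation of the $m$th Fourier coefficient is determined by
one term of that series. This proves the theorem and also gives exact
valuations along an arithmetic progression.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to prove the unbounded denominator theorem of Franc
and Mason \cite[Theorem 21]{FM} directly from the binomial theorem. Let $\chi$
be a character of finite order of $\bar\Gamma_0(2)\subseteq\PSL_2(\ZZ)$, let
$n$ be the order of its value at $\smat1021$, and let
\[
f=q^h\sum_{m\geq0}a_mq^m\in M_k(\bar\Gamma_0(2),\chi)\qquad(a_0\neq0)
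\]
have algebraic coefficients. For most $\chi$ this is a noncongruence form, and
the observations of Atkin and Swinnerton-Dyer \cite{ASD} lead one to expect
unbounded denominators. Following partial results of Marks \cite{Marks}, Franc
and Mason proved that the denominators are unbounded at every prime $p$
dividing
\[
n_0:=n/\gcd(n,24),
\]
and that $f$ is a congruence form with bounded denominators when $n_0=1$.

We prove this in full (Theorem \ref{t:main}), together with its vector-valued
version (Corollary \ref{c:vv}). The argument gives more at no extra cost. If
$p\mid n_0$ and $v$ is any valuation of $\bar\QQ$ with $v(p)=1$, then
\[
v(a_m/a_0)=-m\,v(n_0)-v(m!)
\]
for all multiples $m$ of a certain power of $p$. The hyperelliptic curves and
the congruences studied in \cite{FM} are a separate matter and are not treated
here.

The method has two steps. Dividing $f$ by $(\Delta(2\tau)/\Delta(\tau))^h$
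leaves a form $g$ of level $4$, and $g$ has bounded denominators. Thus
\[
\sum_{m\geq0}a_mq^m=g\cdot\sum_{j\geq0}\binom{24h}{j}(u-1)^j,
\qquad u=\prod_{m\geq1}(1+q^m).
\]
The coefficient $a_m$ involves only the terms with $j\leq m$. Since $m$ divides
$m!/j!$ for all $j<m$, the last of these terms is $p$-adically the largest once
$m$ is sufficiently divisible by $p$. Apart from elementary facts about
$\SL_2(\ZZ)$ and its congruence subgroups, we quote only the transformation law
of $\eta$ and the valence formula.

The proof in \cite{FM} induces $\chi$ to the modular group, analyzes the
${}_3F_2$ series of a vector-valued form of least weight, and reaches the other
weights through a module over a ring of differential operators. The work
closest to ours is that of Long \cite[Section 5]{Long} and of Kurth and Long
\cite{KL1}, \cite[Section 2]{KL2}, and the idea of factoring a form into a
congruence form and a root of a modular unit comes from there. Theorem 1 of
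\cite{KL2} is stated for squarefree levels of positive genus and does not name
the primes, but its method can be adapted to level $2$. That method shows that
one nonintegral coefficient of a root forces unbounded denominators, applies
this to eta quotients through their product expansions, and then removes the
congruence factor by a cancellation lemma from \cite{KL1}. Here those three
steps are replaced by the evaluation of a single coefficient
(Lemma \ref{l:binom}). The use of a dominant binomial coefficient is familiar
for a pure power; see Chan and Wang \cite[Theorem 1.1]{CW} for powers of
$\prod(1-q^m)$. What we add is that a suitable choice of $m$ keeps this term
dominant after multiplication by \emph{any} nonzero bounded series, so that
there is no need to pass from a special form to a general one.

The unbounded denominators conjecture has been proved in general by Calegari,
Dimitrov and Tang \cite{CDT}. Their much deeper argument does not identify the
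primes, and we do not use it. The role of the divisors of $24$ for roots of a
hauptmodul of level $2$ is also noted in their introduction.

In Section 2 we compare $\chi$ with the character of a power of an eta
quotient, and decide when $\ker\chi$ is congruence. In Section 3 we pass to
level $4$. In Section 4 we prove the binomial lemma and the main theorem.

\section{Characters of $\bar\Gamma_0(2)$}

Our notation follows \cite{FM}. A bar denotes the image of a matrix or a group
in $\Gamma:=\PSL_2(\ZZ)$, and
\[
S:=\twomat0{-1}10,\quad T:=\twomat1101,\quad U:=\twomat1021,\quad
V:=TU^{-1}=\twomat{-1}1{-2}1 .
\]
The group $\bar\Gamma_0(2)$ has two cusps, $\infty$ and $0$. It is generated by
$\bar T$ and $\bar U$, hence by $\bar T$ and the involution $\bar V$.
Throughout, $\chi$ is a character of $\bar\Gamma_0(2)$ of finite order, $n$ is
the order of $\chi(\bar U)$, and $n_0=n/\gcd(n,24)$.

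For $\tau$ in the upper half-plane $\uhp$ write $q^h=e^{2\pi ih\tau}$, and set
\[
u:=\prod_{m\geq1}(1+q^m)\in1+q+q^2\ZZ[\![q]\!],\qquad
t:=\frac{\Delta(2\tau)}{\Delta(\tau)}=qu^{24},
\]
where $\Delta=\eta^{24}$. The function $t$ is holomorphic and nowhere zero on
$\uhp$. By the modularity of $\Delta$, it is invariant under $\bar\Gamma_0(2)$
and satisfies
\begin{equation}\label{e:tS}
t(-1/\tau)=2^{-12}\,t(\tau/2)^{-1}.
\end{equation}
For rational $s$ and $h$ we define holomorphic functions on $\uhp$ by
\[
u^s:=\exp\Big(s\sum_{m\geq1}\log(1+q^m)\Big),\qquad t^h:=q^hu^{24h}.
\]

\begin{lem}\label{l:char}
Let $h\in\QQ$ satisfy $\chi(\bar T)=e^{2\pi ih}$. Then the denominator of $24h$
is $n_0$, and
\[
t^h(\gamma\tau)=\pm\chi(\gamma)\,t^h(\tau)\qquad(\gamma\in\bar\Gamma_0(2)),
\]
where the sign is $+$ for $\gamma\in\bar\Gamma_0(4)$.
\end{lem}
\begin{proof}
Since $\chi(\bar V)=\pm1$, we have $\chi(\bar T)^{24}=\chi(\bar U)^{24}$. This
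root of unity has order $n_0$, which gives the first claim.

Some positive integer power of $t^h$ is invariant under $\bar\Gamma_0(2)$, so
$t^h$ transforms by a character $\psi$ of that group. Clearly
$\psi(\bar T)=\chi(\bar T)$. As $\bar V$ is an involution, at most two
characters are trivial on $\bar T$. The subgroup $\bar\Gamma_0(4)$ has index
$2$ and contains $\bar T$, so these are the two characters of
$\bar\Gamma_0(2)/\bar\Gamma_0(4)$. One of them is $\psi/\chi$.
\end{proof}

The next result is equivalent to \cite[Theorem 5]{FM}. We need it only to say
which forms are congruence; it plays no part in the study of denominators.

\begin{prop}\label{p:cong}
The group $\ker\chi$ is congruence if, and only if, $n\mid24$.
\end{prop}
\begin{proof}
Suppose that $n\mid24$, and take $h$ as in Lemma \ref{l:char}. Then $t^h$ is an
integer power of $\eta(2\tau)/\eta(\tau)$. By the Lemma, it is enough to check
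the classical fact that this quotient is invariant under $\bar\Gamma(48)$. For
$\gamma=\smat abcd\in\SL_2(\ZZ)$ with $24\mid b$, $24\mid c$ and $d>0$, the
transformation law of $\eta$ \cite[Chapter 4, Theorem 2]{Knopp} reads
\[
\eta(\gamma\tau)=\Big(\frac cd\Big)e^{\pi i(d-1)/4}(c\tau+d)^{1/2}\eta(\tau),
\]
with the Jacobi symbol and the principal square root. Given
$\gamma\equiv\pm I\pmod{48}$ with $d>0$, apply this to $\gamma$ at $\tau$ and
to $\smat a{2b}{c/2}d$ at $2\tau$. We find that $\gamma$ multiplies
$\eta(2\tau)/\eta(\tau)$ by $\big(\frac2d\big)=1$.

The converse is a standard conjugation argument. Suppose that $\chi$ is trivial
on $\bar\Gamma(N)$, with $N$ even. The order $\nu$ of $\chi(\bar T)$ divides
$N$. For $x$ prime to $N$, choose $\gamma\in\SL_2(\ZZ)$ congruent to
$\diag(x,x^{-1})$ modulo $N$. Then $\gamma\in\Gamma_0(2)$ and
$\gamma T\gamma^{-1}\equiv T^{x^2}\pmod N$, whence $x^2\equiv1\pmod\nu$. Thus
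every unit modulo $\nu$ has square $1$. This forces $5\nmid\nu$, and then
$\nu\mid5^2-1$. Therefore $\chi(\bar U)^{24}=\chi(\bar T)^{24}=1$.
\end{proof}

\section{Modular forms of level $4$}

Let $M_k(\bar\Gamma_0(2),\chi)$ be the space of functions $f$, holomorphic on
$\uhp$ and at the cusps, such that $f|_k\gamma=\chi(\bar\gamma)f$ for all
$\gamma\in\Gamma_0(2)$. If $f\neq0$ then $k$ is even and nonnegative, and
\begin{equation}\label{e:f}
f=q^h\sum_{m\geq0}a_mq^m,\qquad a_0\neq0,\quad h\geq0,\quad
e^{2\pi ih}=\chi(\bar T).
\end{equation}
A series with algebraic coefficients has \emph{bounded denominators} if some
positive integer multiple of it has algebraic integer coefficients. Its
denominators are \emph{unbounded at $p$} if there is no power of $p$ whose
product with the series has $p$-integral coefficients.

\begin{lem}\label{l:four}
Let $f$ be as in \eqref{e:f}, with algebraic coefficients. Then $g:=f/t^h$
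belongs to $M_k(\bar\Gamma_0(4))$ and has bounded denominators.
\end{lem}
\begin{proof}
By Lemma \ref{l:char}, $g$ is invariant in weight $k$ under $\bar\Gamma_0(4)$,
and invariant up to sign under $\bar\Gamma_0(2)$. It is holomorphic on $\uhp$,
so only the cusps $\infty$ and $0$ have to be checked. At $\infty$ we have
$g=u^{-24h}\sum a_mq^m\in\bar\QQ[\![q]\!]$. At $0$ the factor $t^{-h}$ is
bounded, by \eqref{e:tS} and because $h\geq0$. Hence
$g\in M_k(\bar\Gamma_0(4))$.

The logarithmic derivative
\[
A:=\frac1{2\pi i}\frac{t'}{t}=1+24\sum_{m\geq1}\frac{mq^m}{1+q^m}
\]
lies in $M_2(\bar\Gamma_0(2))$; it is holomorphic at $0$ by \eqref{e:tS}. So
$A$ and $B:=(A(\tau)-A(2\tau))/24=q+\cdots$ are forms of weight $2$ on
$\bar\Gamma_0(4)$ with integer coefficients. Since $A^{k/2-j}B^j=q^j+\cdots$,
there are algebraic numbers $\alpha_j$ such that
\[
g-\sum_{j=0}^{k/2}\alpha_jA^{k/2-j}B^j=O(q^{k/2+1}).
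\]
The index of $\bar\Gamma_0(4)$ in $\Gamma$ is $6$, so by the valence formula a
nonzero form of weight $k$ on this group vanishes to order at most $k/2$ at
$\infty$. The left side is therefore zero, and a common denominator for the
$\alpha_j$ is one for $g$.
\end{proof}

\section{Unbounded denominators}

Let $p$ be a prime, and let $v$ be any valuation of $\bar\QQ$ with $v(p)=1$.

\begin{lem}\label{l:binom}
Let $s\in\QQ$ satisfy $v(s)<0$, and let $r\geq0$ be an integer. Suppose that
every coefficient of $g\in1+q\bar\QQ[\![q]\!]$ has valuation at least $-r$. If
$m$ is a positive multiple of $p^r$, then the coefficient of $q^m$ in $gu^s$
has valuation $m\,v(s)-v(m!)$.
\end{lem}
\begin{proof}
We have $gu^s=\sum_{j\geq0}\binom sj\,g\,(u-1)^j$ and
$u-1\in q+q^2\ZZ[\![q]\!]$. The coefficient of $q^m$ is therefore
\[
\binom sm+\sum_{j=0}^{m-1}c_j\binom sj,\qquad\text{with }v(c_j)\geq-r.
\]
Because $v(s-i)=v(s)$ for every integer $i$, we have
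$v\binom sj=j\,v(s)-v(j!)$. So for $j<m$,
\[
v\binom sj-v\binom sm=(j-m)\,v(s)+v(m!/j!)>v(m)\geq r.
\]
Thus $\binom sm$ has strictly smaller valuation than each of the other terms.
\end{proof}

\begin{thm}\label{t:main}
Let $f\in M_k(\bar\Gamma_0(2),\chi)$ be nonzero, with algebraic Fourier
coefficients $a_m$ as in \eqref{e:f}. Let $p$ be a prime dividing $n_0$; that
is, $p\geq5$ and $p\mid n$, or $p=3$ and $9\mid n$, or $p=2$ and $16\mid n$.
Then there is an integer $r\geq0$ such that
\begin{equation}\label{e:val}
v(a_m/a_0)=-m\,v(n_0)-v(m!)\qquad\text{whenever }p^r\mid m.
\end{equation}
In particular, the denominators of $f$ are unbounded at $p$. Moreover, for any
$n$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] the denominators of $f$ are bounded;
\item[(b)] $n$ divides $24$;
\item[(c)] $f$ is modular on a congruence subgroup.
\end{enumerate}
\end{thm}
\begin{proof}
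By Lemma \ref{l:four},
\begin{equation}\label{e:factor}
\sum_{m\geq0}a_mq^m=gu^{24h},
\end{equation}
where $g$ has constant term $a_0$ and bounded denominators. By Lemma
\ref{l:char} the denominator of $24h$ is $n_0$. If $p\mid n_0$ then
$v(24h)=-v(n_0)<0$, and Lemma \ref{l:binom}, applied to $g/a_0$ with $r$ large
enough, gives \eqref{e:val}. The right side of \eqref{e:val} is at most $-m$,
so the denominators are unbounded at $p$.

It follows that (a) implies $n_0=1$, which is (b). If (b) holds then $24h$ is
an integer, so $u^{24h}\in\ZZ[\![q]\!]$ and \eqref{e:factor} gives (a). Finally,
as $f\neq0$, the stabilizer of $f$ in $\bar\Gamma_0(2)$ is $\ker\chi$. Hence
(b) and (c) are equivalent by Proposition \ref{p:cong}.
\end{proof}

The vector-valued statement \cite[Theorem 23]{FM} follows. Write
$\rho=\Ind_{\bar\Gamma_0(2)}^\Gamma\chi$ in monomial form, as is done there. Up
to the order of the components and multiplication of each by a root of unity,
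the holomorphic vector-valued forms of weight $k$ for $\rho$ are the vectors
$F={}^t(f,\,f|_kS,\,f|_kST)$ with $f\in M_k(\bar\Gamma_0(2),\chi)$.

\begin{cor}\label{c:vv}
If $F\neq0$ has algebraic coefficients and $p\mid n_0$, then the denominators
of every component of $F$ are unbounded at $p$.
\end{cor}
\begin{proof}
Theorem \ref{t:main} deals with $f$. The matrix $W=\smat0{-1}20$ normalizes
$\Gamma_0(2)$, and $WUW^{-1}=T^{-1}$. Hence $(f|_kS)(2\tau)$, which is a nonzero
multiple of $f|_kW$, is a form on $\bar\Gamma_0(2)$ whose character takes the
value $\chi(\bar T)^{-1}$ at $\bar U$. The $24$th power of this value again has
order $n_0$, so Theorem \ref{t:main} applies to the coefficients of $f|_kS$.
Those of $f|_kST$ differ from them by roots of unity.
\end{proof}

\begin{ex}
Example 25 of \cite{FM} contains the following form, for which $k=2$ and $n=5$:
\[
f=q^{1/10}\Big(1-\frac{28}{5}q+\frac{222}{5^2}q^2+\frac{168}{5^3}q^3
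-\frac{5071}{5^4}q^4-\frac{123732}{5^6}q^5-\cdots\Big).
\]
Here $24h=12/5$, and the first two coefficients show that $g=A-32B$. This has
integer coefficients, so we may take $r=0$. The exponent of $5$ in the
denominator of $a_m$ is therefore $m+v_5(m!)$ for every $m$, which explains the
jump from $5^4$ to $5^6$.
\end{ex}

\end{document}
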